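\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sing}{\operatorname{Sing}}
\begin{document}
\title{When Do Renormalons Stay In The Same Place ?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A change of renormalisation scheme multiplies, divides, composes and
inverts divergent series. We prove that these operations preserve
continuability without cut, which is \'Ecalle's most general condition
on a Borel transform. Detailed proofs were previously available only
for narrower classes. We also bound the singular set of an inverse from
below. If a transform has finitely many singularities on a ray, of any
type, the last at distance $b$, then the transform of the inverse series
has at least $s+1$ within distance $2sb$, for every $s\ge1$. A finite,
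non-empty set of renormalons is therefore never reproduced by inversion.
\end{abstract}
\newpage

\section{Introduction}

The large-order behaviour of a perturbation series
\begin{equation}
R(a)=\sum_{n=0}^\infty r_n a^{n+1},\qquad r_0=1,
\end{equation}
is encoded in the singularities of its Borel transform
\begin{equation}
F(z)=\sum_{n=0}^\infty \frac{r_n}{n!}z^n .
\end{equation}
In QCD these include the renormalons. The series that has been
calculated is often not the one that is needed. The effective charge
$\beta$-function \cite{Grunberg}, for instance, is $\beta(a(R))/(da/dR)$
and involves the inverse series $a(R)$. Throughout, $G$ denotes the
transform of this inverse.

Barclay \cite{Barclay} argued heuristically that such operations preserve
the general structure of the Borel plane. His main formula states that,
at each singularity $\omega$ of a chain,
\begin{equation}\label{barclay}
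F(z)\sim\frac{A}{(1-z/\omega)^\beta}
\quad\Longrightarrow\quad
G(z)\sim\frac{-Ae^{-r_1\omega}}{(1-z/\omega)^\beta}.
\end{equation}
\'Ecalle's theory of resurgence \cite{Ecalle} supplies both a framework
for this statement and a correction to it, since sums of singular points
can also become singular.

Two questions remain. Is the structure preserved for the whole class of
transforms that the theory admits? And must the additional singularities
appear, or can they cancel? This paper answers both.

\section{The Operations}

We consider the five operations of \cite{Barclay}:
\begin{enumerate}
\item the product $R_1R_2$;
\item the derivative $dR/da$;
\item the composite $R_1(R_2(a))$;
\item the quotient $R_1/R_2$;
\item the inverse $a(R)$.
\end{enumerate}
In the last three, $R_2$ and $R$ begin with the term $a$, and in the
quotient $R_1$ has no constant term.

We use \'Ecalle's condition in the following form. A holomorphic germ $F$
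at $0$ is \emph{continuable without cut} if, for every germ $f$ at a point
$p$ obtained from $F$ by analytic continuation, and every segment $[p,q]$,
there is a finite set $S\subset(p,q)$ with this property: $f$ continues
along $[p,q)$ when each point of $S$ is bypassed, on either side
independently, by any sufficiently small semicircle. Nothing is assumed
about the type of the singularities, or about how $S$ depends on the
segment. Let $\mathcal R$ consist of the series which, apart from a
constant term, have such a transform.

Auberson and Mennessier \cite{AM} treated nonlinear operations on Borel
summable series. Stability of resurgence was stated in great generality in
\cite{Ecalle}, but without detailed proofs; see the account in \cite{KS}.
Sauzin \cite{Sauzin} proved it when the singularities lie in a closed
discrete additive semigroup. Kamimoto and Sauzin \cite{KS}, following
\cite{CNP,DO}, proved it when a single finite set contains all the
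obstructions met by paths of bounded length, or of bounded length and
total turning. They point out that this is narrower than \'Ecalle's
definition. Nikolaev \cite{Nikolaev} has recently proved that Riemann
surfaces with discrete metric boundary are stable under convolution. The
Appendix gives a transform without cut that satisfies none of these
hypotheses.

\begin{theorem}\label{closure}
The class $\mathcal R$ is closed under operations 1--5. It is also closed
under substitution of series without constant term into convergent power
series in several variables.
\end{theorem}

In particular, if $R$ and $\beta$ belong to $\mathcal R$, so does the
effective charge $\beta$-function.

The stability theorems just cited bound the singular set from above. For
particular series, actual singularities can be found by alien calculus,
as in \cite{FMQ}. We know of no earlier lower bound valid for arbitrary
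singularities. To state ours, continue $F$ along the positive axis,
passing above each obstruction, and let $S(F)$ be the locally finite set
of singular points encountered. Other rays are covered by replacing $R(a)$
with $c^{-1}R(ca)$, and passage below by complex conjugation.

\begin{theorem}\label{lower}
Let $R=a+r_1a^2+\cdots$ belong to $\mathcal R$.
\begin{enumerate}
\item[(i)] $S(F)$ and $S(G)$ generate the same additive semigroup.
\item[(ii)] Let $b>0$ and let $s\ge1$ be an integer. If $S(F)\cap(0,2sb]$
is non-empty and contained in $(0,b]$, then $S(G)$ has at least $s+1$
points in $(0,2sb]$.
\item[(iii)] If $S(F)=\{\omega\}$, then
$S(G)=\{\omega,2\omega,3\omega,\dots\}$.
\end{enumerate}
\end{theorem}

Part (ii) is the main point; the upper bound behind (i) is familiar in the
narrower classes. By (ii), if $S(F)$ is finite and non-empty then $S(G)$
has positive lower density, however the singularities of $F$ are tuned.
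If the renormalons do stay in the same places $\omega_1<\omega_2<\cdots$,
there are infinitely many and $\omega_{s+1}\le2s\,\omega_s$. By (iii), the
count in (ii) is sharp for $s=1$ and within a factor of two for every $s$.

Both theorems concern the finite Borel plane. We make no claim about
growth at infinity, and membership of $\mathcal R$ is a hypothesis on the
observable.

\section{The $\lambda$-Expansion}

Put $x=1/a$ and $y=1/R$, and let a hat denote the transform
$x^{-n-1}\mapsto z^n/n!$. Products become convolutions. The derivative
$d/dx$ becomes multiplication by $-z$, and a shift $x\mapsto x+c$ becomes
multiplication by $e^{-cz}$. Multiplication by $x$ becomes $d/dz$, up to a
constant term in the series. The last three operations plainly preserve
continuability without cut, which disposes of operation 2.

It is convenient to use
\[
\chi(x)=x^2R-x-r_1,\qquad \kappa(y)=y^2a-y+r_1,
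\]
whose transforms are $F''$ and $G''$. With $u=x-y$ they satisfy
\begin{equation}\label{rel}
u=\frac{r_1+\chi(x)}{1+(r_1+\chi(x))/x},\qquad
\kappa(y)=r_1-\frac{u}{1+u/y}.
\end{equation}
Thus $y+r_1=x+\varphi(x)$, where $\varphi$ is a convergent power series in
$1/x$ and $\chi$ with no constant term.

As in \cite{Barclay}, insert a parameter and solve
$v=x+\lambda\varphi(x)$ in powers of $\lambda$. For any $\psi$, Lagrange's
formula gives
\[
\psi(x(v))=\psi(v)+\sum_{n\ge1}\frac{(-\lambda)^n}{n!}
\frac{d^{n-1}}{dv^{n-1}}\bigl(\varphi^n\psi'\bigr).
\]
The transforms of $x(v)-v$ and of $\psi(x(v))$, for a series $\psi$ in
$1/x$ without constant term, are therefore
\begin{equation}\label{lagrange}
-\sum_{n\ge1}\frac{\lambda^nz^{n-1}}{n!}\,\hat\varphi^{*n},
\qquad
\hat\psi+\sum_{n\ge1}\frac{\lambda^nz^{n-1}}{n!}\,
\hat\varphi^{*n}*(z\hat\psi).
\end{equation}
This use of Lagrange's formula is standard \cite{Ecalle,Sauzin}. We now
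set $\lambda=1$.

By a \emph{convolution series} in finitely many germs $F_j$ we mean
\begin{equation}\label{conv}
H(z)=\sum_{n\ge1}\ \sum_{j_1,\dots,j_n}e_{j_1\dots j_n}(z)\,
(F_{j_1}*\cdots*F_{j_n})(z),
\end{equation}
where the $e_{j_1\dots j_n}$ are entire and are bounded by $C^n$ on each
compact set, with $C$ depending on the set.

Substitution into a convergent power series gives a convolution series,
and this covers products and quotients. Inversion consists of a
substitution, the first series in (\ref{lagrange}), a shift by $r_1$ and
another substitution. Composition with $R_2$ is the second series in
(\ref{lagrange}), with $\varphi$ taken from the inverse of $R_2$, followed
by a shift. To prove Theorem \ref{closure} it is thus enough to show that
(\ref{conv}) is continuable without cut whenever the $F_j$ are.

\section{Continuing the Transform}

Estimating a convolution requires control of a whole family of paths at
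once, whereas the definition deals with one segment at a time. We shall
show that the missing uniformity is automatic for a suitable family.

\begin{lemma}\label{sector}
Let $F$ be continuable without cut, and let a branch of $F$ continue along
$[p,\omega)$. For every $\Theta$ there is $\rho>0$ such that this branch
continues to the sector
\[
0<|z-\omega|<\rho,\qquad|\arg(z-\omega)-\arg(p-\omega)|\le\Theta
\]
of the logarithmic surface over $\omega$.
\end{lemma}

\begin{proof}
Apply the definition to a segment from $p$ through $\omega$. By the
monodromy theorem, the continuations along small semicircles fit together.
This gives $\Theta=\pi$. Repeating the argument along the two boundary
radii increases $\Theta$ by $\pi$ each time.
\end{proof}

Call the result a \emph{sectorial branch} at $\omega$. If it is regular at
$\omega$ along one path, it is single-valued and holomorphic near $\omega$.
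In that case we count $\omega$ as a point of its sectors.

For $0<\epsilon<1$, an \emph{$\epsilon$-arc} is a broken line, with any
finite number of sides, whose directions differ from one another by less
than $\epsilon$. Let $\Pi(k,L,\epsilon)$ be the family of paths from $0$,
of length less than $L$, made of at most $k$ consecutive $\epsilon$-arcs.
A path stays in the family if its vertices other than $0$ are moved
slightly. It also stays in the family if any of its sides are shortened,
the later sides being translated accordingly.

For such a family $\Pi$, let $\Sing(F,\Pi)$ be the set of endpoints of
paths in $\Pi$ along which $F$ continues up to, but not including, the
endpoint.

\begin{lemma}\label{key}
A germ $F$ is continuable without cut if and only if, for all $k$ and $L$,
there is $\epsilon>0$ such that $\Sing(F,\Pi(k,L,\epsilon))$ is finite.
\end{lemma}

\begin{proof}
Suppose first that $F$ is continuable without cut. Call a sequence of
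germs $f_n$, at points $p_n\to p$, \emph{tame} if for large $n$ they all
belong to one sectorial branch at $p$, at bounded angles. By Lemma
\ref{sector}, the radius of convergence of $f_n$ is then at least
$|p_n-p|$ for large $n$. We claim:

\medskip\noindent
\emph{If $f_n$ is tame, and $g_n$ is its continuation along an
$\epsilon_n$-arc $\sigma_n$ of bounded length, with $\epsilon_n\to0$, then
$g_n$ has a tame subsequence.}
\medskip

Pass to a subsequence and rotate the plane, so that all the directions of
$\sigma_n$ tend to the positive real direction and $\sigma_n$ converges to
a horizontal segment $[p,q]$. Each $\sigma_n$ is now a graph over a real
interval. If it misses a point $\omega$, it changes $\arg(z-\omega)$ by
less than $2\pi$. Hence the following holds.

$(*)$ Germs which lie at bounded angles in a sectorial branch at $\omega$
remain in that branch, at bounded angles, for as long as $\sigma_n$ stays
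in a small disc about $\omega$ that is independent of $n$.

This is also true if $\sigma_n$ passes through $\omega$, because the branch
is then regular there. If $q=p$, the claim follows at once from $(*)$.

Otherwise, for $w\in(p,q)$, let $f_n^w$ be the germ at the point of
$\sigma_n$ with the same real part as $w$. Choose $w$ close to $p$. A
sector of bounded angle has only finitely many germs over $w$. So by $(*)$
a subsequence of $f_n^w$ converges to a germ $f^w$, in the sense that its
members are re-expansions of $f^w$.

Apply the definition to $f^w$ and $[w,q]$, obtaining a finite set $S$.
Pass to a further subsequence so that each point of $S$ is always passed
above, always passed below, or always hit. Convergence of the germs
propagates along every closed piece of $[w,q)$ on which the limit germ
continues. By $(*)$ it also propagates across each point of $S$, the limit
being the continuation along a semicircle on the corresponding side. Thus,
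for $w'$ close to $q$, the germs $f_n^{w'}$ converge to a germ which
continues along $[w',q)$. That germ defines a sectorial branch at $q$, and
$(*)$ shows that $g_n$ is tame. This proves the claim.

Now suppose that the finiteness fails for some $k$ and $L$. Then there are
paths $\gamma_n\in\Pi(k,L,1/n)$ with distinct singular endpoints $e_n$. We
may assume $e_n\to e$ and $e_n\ne e$. Stop $\gamma_n$ at a point $q_n$ of
its last side with $|q_n-e_n|<\frac13|e_n-e|$. The germ at $q_n$ has radius
of convergence at most $|q_n-e_n|$, which is less than $|q_n-e|$. So these
germs have no tame subsequence. But the constant sequence $F$ at $0$ is
tame, and at most $k$ applications of the claim give a contradiction.

Conversely, assume the finiteness. Let $f$ at $p$ be reached along a broken
line with $k_0$ sides and length $L_0$, and let $[p,q]$ be given; we may
take it to point in the positive real direction. Put $k=k_0+3$ and
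$L=L_0+|q-p|+1$, and choose $\epsilon$ so that $\Omega=\Sing(F,\Pi)$ is
finite. A continuation along a path of $\Pi$ can be stopped only at a point
of $\Omega$. Take $S=\Omega\cap(p,q)$.

Suppose inductively that, for given choices of side at the earlier points,
the branch arriving at $\omega\in S$ can be reached from $p$ by an arc
whose slopes are less than $\epsilon/2$ in modulus and whose excess length
is as small as we wish. Append the two sides
$\omega-\rho\to\omega\pm i\rho\to\omega+\rho$. For all small $\rho$ the path
belongs to $\Pi$ and the new sides miss $\Omega$. By the monodromy theorem
the branch is holomorphic in a punctured half-disc on the chosen side. So
small semicircles are allowed. They give the same branch beyond $\omega$ as
a small triangular detour with slopes less than $\epsilon/2$, and the
induction continues.
\end{proof}

The second ingredient is a bound on repeated convolutions. It adapts the
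method of \cite{Sauzin,KS} to these families, and is proved in the
Appendix.

\begin{lemma}\label{bound}
Let $\Pi=\Pi(k,L,\epsilon)$, and let finitely many germs $F_j$ be given,
with radii of convergence greater than $\rho_0>0$. Suppose that
$\Omega=\bigcup_j\Sing(F_j,\Pi)$ is finite. Let $\Sigma$ be the finite set
of non-empty sums of at most $(L+1)/\rho_0$ elements of $\Omega$, with
repetitions allowed. If $\gamma\in\Pi$ misses $\Sigma$ after its starting
point, there are $C,\rho>0$ such that every $F_{j_1}*\cdots*F_{j_n}$
continues along $\gamma$ and is holomorphic and bounded by $C^n/n!$ on the
disc of radius $\rho$ about each point of $\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{closure}]
Let $H$ be as in (\ref{conv}), and fix $k$ and $L$. By Lemma \ref{key},
some $\epsilon$ makes $\Omega$ finite. By Lemma \ref{bound}, the series
(\ref{conv}) converges uniformly on discs along each $\gamma\in\Pi$ that
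misses $\Sigma$ after its start. So $H$ continues along these paths.

Now let $H$ continue along any $\gamma\in\Pi$ up to an endpoint
$e\notin\Sigma$. Choose $w$ on the last side so that $[w,e]$ misses
$\Sigma$. After subdividing, move the vertices between $0$ and $w$ slightly
so that the whole path misses $\Sigma$ after its start. The path remains in
$\Pi$ and the germ at $w$ is unchanged, so $H$ is regular at $e$. Hence
$\Sing(H,\Pi)\subset\Sigma$. By Lemma \ref{key}, $H$ is continuable without
cut.
\end{proof}

\section{Calculating the Singularities}

To prove Theorem \ref{lower} we measure each singularity by a loop
integral, in the usual way \cite{Ecalle,CNP}. All integrals are truncated,
so no growth condition is needed.

By Theorem \ref{closure}, $G$ is continuable without cut. The semigroup
$\Lambda$ generated by $S(F)\cup S(G)$ is therefore locally finite. Fix
$N>0$ outside $\Lambda$. From now on $\omega$ runs over $S(F)\cap(0,N)$.

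For small $h$, Lemma \ref{sector} shows that the upper continuations of
$F''$ and $G''$ are holomorphic on the rectangle $-h\le\re z\le N+h$,
$|\im z|\le h$, cut vertically downwards from their singular points. They
extend to both lips of each cut. Let $\Gamma$ run from $-ih$ up the left
lip, round $0$, and back down the right lip. Put
\[
\chi_0(x)=\int_0^{-ih}F''(z)e^{-xz}dz,\qquad
\chi_\omega(x)=\int_\Gamma F''(\omega+z)e^{-xz}dz .
\]
Let $\chi^N(x)$ be the integral of $F''(z)e^{-xz}$ from $0$ to $N$, passing
above the singularities. Pushing this path down to $\im z=-h$ gives
\begin{equation}\label{dec}
\chi^N(x)=\chi_0(x)+\sum_\omega e^{-\omega x}\chi_\omega(x)+O(e^{-N\re x})
\end{equation}
in the sector $W=\{0<N\re x<h\im x\}$. Define $\kappa_0$, $\kappa_\nu$ and
$\kappa^N$ in the same way from $G''$, with $\kappa_\nu=0$ for positive
$\nu\notin S(G)$. They obey the analogue of (\ref{dec}).

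Let $\mathcal A$ consist of the functions which, in every closed subsector
of the open upper half-plane, are holomorphic for large $|x|$ and bounded
by $e^{o(|x|)}$. Let $\mathcal N$ consist of those which are exponentially
small in every such subsector. Shrinking the loop shows that
$\chi_\omega,\kappa_\nu\in\mathcal A$, and $\chi_0$ is $O(1/x)$ in these
subsectors. We need three facts.

(a) \emph{A member of $\mathcal A$ that is exponentially small on one ray
belongs to $\mathcal N$.} This is the Phragm\'en--Lindel\"of principle,
applied on each side of the ray.

(b) \emph{The loop integral at a singular point is not in $\mathcal N$.}
For $\zeta$ above the loop,
\[
\int_0^{i\infty}e^{x\zeta}\chi_\omega(x)\,dx
=\int_\Gamma\frac{F''(\omega+z)}{z-\zeta}\,dz .
\]
By Cauchy's formula, the right side differs from
$\pm2\pi iF''(\omega+\zeta)$ by a function holomorphic near $\zeta=0$. If
$\chi_\omega\in\mathcal N$, the left side is also holomorphic there, so $F$
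is regular at $\omega$. The same applies to $G$.

(c) \emph{Let $f_\nu\in\mathcal A$ be given for finitely many
$\nu\in[0,N)$. If $\sum e^{-\nu x}f_\nu(x)=O(e^{-N\re x+o(|x|)})$ on every
ray of $W$, then all $f_\nu\in\mathcal N$.} Otherwise take the least $\nu$
with $f_\nu\notin\mathcal N$. The earlier terms are $O(e^{-c|x|})$
throughout $W$, for some $c>0$. On a ray with $N\re x<c|x|$, these terms,
the later terms and the error are all exponentially smaller than
$e^{-\nu x}$. So $f_\nu$ is exponentially small on that ray, contrary to
(a).

We next solve (\ref{rel}) with actual functions. Let $X(u)$ be holomorphic
and bounded by a small fixed constant on $|u-r_1|\le1$. For large $|y|$ the
equation
\begin{equation}\label{fixed}
u=\frac{r_1+X(u)}{1+(r_1+X(u))/(y+u)}
\end{equation}
is a fixed-point problem for a contraction of $|u-r_1|\le\frac12$. Write
$K[X](y)=r_1-u/(1+u/y)$ at the fixed point. This is bounded, is holomorphic
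in any parameters on which $X$ depends holomorphically, and is Lipschitz in
$X$ uniformly in $y$.

\begin{lemma}\label{trunc}
On each ray of $W$,
$K[\chi^N(y+\cdot)](y)=\kappa^N(y)+O(e^{-N\re y+o(|y|)})$.
\end{lemma}

\begin{proof}
Take $\alpha>0$ so small that $\arg y+\alpha<\pi/2$ and $Ne^{i\alpha}$ lies
in the rectangle. Integrating along $[0,Ne^{i\alpha}]$ instead changes
$\chi^N$ and $\kappa^N$ by $O(e^{-N\re y+N\alpha|y|})$. The modified
$\chi^N$ is the full Laplace transform, along $\arg z=\alpha$, of the
bounded function obtained by setting $F''$ to zero beyond $Ne^{i\alpha}$.

Apply the inversion steps of Section 3 to this bounded function. On a ray,
a convolution of $n$ functions bounded by $Me^{c|z|}$ is bounded by
$M^n|z|^{n-1}e^{c|z|}/(n-1)!$. So each series converges to a function of at
most exponential growth, and its Laplace transform can be taken term by
term when $\re(ye^{i\alpha})$ is large. By Lagrange's theorem, the final
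Laplace transform is $K$ evaluated on the modified $\chi^N$.

A convolution at $z$ depends only on values on $[0,z]$. The final function
on the ray therefore equals $G''$ on $[0,Ne^{i\alpha}]$, and the rest of
the ray contributes $O(e^{-N\re y+N\alpha|y|})$. As $\alpha$ is arbitrary,
the lemma follows.
\end{proof}

Now introduce one variable $T_\omega$ for each $\omega$, and expand:
\begin{equation}\label{XT}
X_T(u)=\chi_0(y+u)+\sum_\omega T_\omega e^{-\omega u}\chi_\omega(y+u),
\qquad K[X_T](y)=\sum_{\mathbf m}K_{\mathbf m}(y)T^{\mathbf m}.
\end{equation}
For every $\delta>0$, $X_T$ is small when $|T_\omega|\le e^{-\delta|y|}$ and
$y$ is large in a closed subsector. Cauchy's inequalities give
$|K_{\mathbf m}|\le Ce^{\delta|\mathbf m||y|}$, so
$K_{\mathbf m}\in\mathcal A$. Let $\tilde\kappa_\nu$ be the sum of the
finitely many $K_{\mathbf m}$ with $\sum m_\omega\omega=\nu$.

Put $T_\omega=e^{-\omega y}$ on a ray of $W$. The same inequalities show
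that the terms with $\sum m_\omega\omega\ge N$ total
$O(e^{-N\re y+o(|y|)})$. Combining (\ref{dec}), Lemma \ref{trunc} and (c)
gives $\kappa_\nu-\tilde\kappa_\nu\in\mathcal N$ for $\nu<N$. With (b), we
obtain the criterion
\begin{equation}\label{crit}
\nu\in S(G)\iff\tilde\kappa_\nu\notin\mathcal N\qquad(0<\nu<N).
\end{equation}
Now $\tilde\kappa_\nu=0$ unless $\nu$ is a sum of points of $S(F)$. Since
$N$ can be arbitrarily large and the roles of $F$ and $G$ are symmetric,
Theorem \ref{lower}(i) follows.

\section{Counting the Singularities}

The $\chi_\omega$ need not have any regular asymptotic behaviour. We
therefore look for points near which, after rescaling, they are almost
constant. The device is in the spirit of Zalcman's rescaling lemma
\cite{Zalcman}. The limit obtained resembles the one used for differential
equations in \cite{CC}.

Suppose that $S(F)\cap(0,N)$ is non-empty, and put
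$M(y)=\max_\omega|\chi_\omega(y)|^{1/\omega}$. By (a) and (b) there are
points $w_n\to i\infty$ on the imaginary axis, and positive
$\epsilon_n\to0$, such that
\[
\log M(w_n)\ge-\epsilon_n^2|w_n|,\qquad
\log M(y)\le\epsilon_n^2|w_n|\quad\text{for }|y-w_n|\le\tfrac12|w_n|.
\]
Let $y_n$ maximise $M(y)e^{-\epsilon_n|y-w_n|}$ on this disc, and put
$M_n=M(y_n)$. Then $|y_n-w_n|\le2\epsilon_n|w_n|$ and
$\log M_n=o(|y_n|)$. For bounded $u$ and large $n$, maximality gives
\[
M(y_n+u)\le M_ne^{\epsilon_n|u|}.
\]
By Montel's and Liouville's theorems, along a subsequence each
$M_n^{-\omega}\chi_\omega(y_n+u)$ converges locally uniformly to a constant
$c_\omega$. At least one $c_\omega$ has modulus $1$.

In (\ref{XT}) take $y=y_n$ and $T_\omega=\tau_\omega M_n^{-\omega}$, with
the $\tau_\omega$ in a small fixed polydisc. Write $q=u-r_1$ and
$p_\omega=c_\omega e^{-r_1\omega}$. Equation (\ref{fixed}) tends to
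$q=\sum\tau_\omega p_\omega e^{-\omega q}$, and $K[X_T]$ tends uniformly to
$-q$. The Taylor coefficients in $\tau$ therefore converge, so
\begin{equation}\label{limit}
M_n^{-\nu}\tilde\kappa_\nu(y_n)\longrightarrow-q_\nu .
\end{equation}
Here $Q(\eta)=\sum q_\nu e^{-\nu\eta}$ is the value of $q$ at
$\tau_\omega=e^{-\omega\eta}$. It converges for large $\re\eta$ and
satisfies
\begin{equation}\label{PQ}
Q(\eta)=P(\eta+Q(\eta)),\qquad
P(\xi)=\sum_\omega p_\omega e^{-\omega\xi}\not\equiv0 .
\end{equation}
Since $\log M_n=o(|y_n|)$, (\ref{crit}) and (\ref{limit}) show that
\emph{every $\nu<N$ with $q_\nu\ne0$ belongs to $S(G)$}.

If $S(F)=\{\omega\}$, Lagrange's formula gives
\begin{equation}\label{single}
q_{m\omega}=\frac{(-m\omega)^{m-1}}{m!}\,p_\omega^m\ne0 .
\end{equation}
Together with part (i), this proves Theorem \ref{lower}(iii).

In general some $q_\nu$ can vanish. To limit their number we use the
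classical method of annihilating terms with a differential operator.

\begin{lemma}\label{gap}
If the exponents of $P$ in (\ref{PQ}) lie in $(0,b]$, then $q_\nu\ne0$ for
at least $s+1$ values of $\nu$ in $(0,2sb]$.
\end{lemma}

\begin{proof}
Let $b_0\le b$ be the largest exponent that occurs in $P$. With
$\xi=\eta+Q(\eta)$ we have $Q=P(\xi)$ and $\eta=\xi-P(\xi)$, so
$d/d\eta=(1-P')^{-1}d/d\xi$. By induction,
\[
\frac{d^jQ}{d\eta^j}=\frac{U_j(\xi)}{(1-P')^{2j-1}},\qquad
U_1=P',\quad U_{j+1}=(1-P')U_j'+(2j-1)P''U_j .
\]
Each $U_j$ is a finite sum of exponentials $e^{-\mu\xi}$ with
$0<\mu\le jb_0$.

Suppose the lemma fails. Choose positive numbers $\nu_1,\dots,\nu_s$ that
include every $\nu\le2sb$ with $q_\nu\ne0$, and put
\[
E(\xi)=(1-P')^{2s-1}\prod_{j=1}^s\Bigl(\frac d{d\eta}+\nu_j\Bigr)Q .
\]
The operator removes every term of $Q$ with $\nu\le2sb$, and
$\eta-\xi\to0$. Hence $E(\xi)=o(e^{-2sb\xi})$ as $\xi\to+\infty$.

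On the other hand, for some constants $e_j$,
\[
E=\nu_1\cdots\nu_s(1-P')^{2s-1}P+\sum_{j=1}^se_jU_j(1-P')^{2s-2j}.
\]
The largest exponent in the first term is exactly $2sb_0$. Those in the
$j$th term of the sum are at most $(2s-j)b_0$. So $E$ is a non-zero finite
sum of exponentials with exponents at most $2sb$. Such a sum cannot be
$o(e^{-2sb\xi})$.
\end{proof}

Under the hypothesis of Theorem \ref{lower}(ii), choose $N>2sb$ so that
$(2sb,N]$ misses $\Lambda$. All the exponents of $P$ then lie in $(0,b]$,
and Lemma \ref{gap} completes the proof.

Finally we return to (\ref{barclay}). Let $S(F)$ be a chain
$\omega_m=m\omega_1$, with $F\sim A_m(1-z/\omega_m)^{-\beta_m}$ uniformly in
sectors of bounded angle, $A_m\ne0$ and $\beta_m>0$. Hankel's formula gives
$\chi_{\omega_m}(y)\sim C_my^{\beta_m+1}$ with $C_m\ne0$. Suppose that
$\beta_m+1<m(\beta_1+1)$ for $m\ge2$, as happens when all the exponents are
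equal.

The rescaling can then be carried out along any sequence $y\to i\infty$,
with $y^{(\beta_1+1)/\omega_1}$ in place of $M_n$. Only $p_{\omega_1}$
survives, and (\ref{limit}) and (\ref{single}) give
\begin{equation}
\kappa_{\omega_m}(y)\sim-\frac{(-m\omega_1)^{m-1}}{m!}
\bigl(C_1e^{-r_1\omega_1}y^{\beta_1+1}\bigr)^m .
\end{equation}
This agrees with what alien calculus \cite{Ecalle} predicts for such
singularities. For $m=1$ it reproduces the factor in (\ref{barclay}). For
$m\ge2$ it corresponds to the exponent $m(\beta_1+1)-1$, which exceeds
$\beta_m$, so (\ref{barclay}) fails. In such a chain the renormalons keep
their places, but the strength of each one after inversion is set by the
first.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{bound}]
We follow the deformation of simplices introduced in \cite{Sauzin}, with
length as an extra coordinate as in \cite{KS}. The feature that matters
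here is that every component moves parallel to $\gamma$, and so stays in
$\Pi$.

Parametrise $\gamma$ by arc length $t\in[0,t_1]$, and put
$\tilde\gamma(t)=(t,\gamma(t))\in\mathbb R\times\mathbb C$. Choose
$0<t_0<\rho_0/3$ on the first side. For $t\le t_0$ the bound is the
elementary one in the disc $|z|\le\rho_0$. Define
\[
B=[\rho_0,\infty)\times\Omega,\qquad
\mu(v)=\operatorname{dist}(v,B\cup\{0\}),
\]
and let $\delta>0$ be the least of $1$, $t_0$ and the distance from
$\gamma([t_0,t_1])$ to $\Sigma$.

If $t\ge t_0$ and $v_0+\dots+v_n=\tilde\gamma(t)$, then
\begin{equation}\label{D}
D:=\sum_{i=0}^n\mu(v_i)\ge\delta .
\end{equation}
Indeed, $D\ge|\tilde\gamma(t)-\sum b_i|$, where $b_i$ is a nearest point of
$B\cup\{0\}$ to $v_i$. If all the $b_i$ vanish, this is at least $t_0$. If
more than $(L+1)/\rho_0$ of them lie in $B$, the first coordinates differ by
at least $1$. Otherwise the second coordinate of $\sum b_i$ lies in
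$\Sigma$.

For $s$ in the simplex $\Delta_n=\{s_i\ge0,\ s_0+\dots+s_n=1\}$, put
$v_i(t)=s_i\tilde\gamma(t)$ for $t\le t_0$. For $t\ge t_0$ solve
\[
\dot v_i=w_i\,\dot{\tilde\gamma},\qquad w_i=\mu(v_i)/D .
\]
Since $\sum w_i=1$, the relation $\sum v_i=\tilde\gamma(t)$ persists. By
(\ref{D}) the solution exists up to $t_1$. At $t=t_0$ we have $w_i=s_i$. If
$s_i=0$, then $v_i$ and $w_i$ vanish throughout. Write
$v_i=(\ell_i,\zeta_i)$ and $J=e^{\sqrt2L/\delta}$.

\emph{Size of the factors.} We have
$|\dot v_i|\le\sqrt2\,\mu(v_i)/\delta$, so after $t_0$ the quantity
$\mu(v_i)$ never decreases by more than a factor $J$. While
$\ell_i\le\rho_0/2$, the distance from $v_i$ to $B$ is at least $\rho_0/2$.
When $\ell_i=\rho_0/2$, we have $\mu(v_i)\ge\rho_0/2$. Hence $v_i$ always
stays at distance at least $\rho_0/2J$ from $B$.

Let $\mathcal K$ be the set of all paths
$(\ell,\zeta)(t)=\int_0^tw\,\dot{\tilde\gamma}$, with $w$ measurable and
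$0\le w\le1$, that stay at distance at least $\rho_0/2J$ from $B$. It is
compact in the uniform topology and independent of $n$. Each such $\zeta$
is $\gamma$ with its sides shortened, and $\ell$ is its length. A first
obstruction to continuing $F_j$ along $\zeta$ would have $\ell\ge\rho_0$
and $\zeta\in\Omega$, which is excluded. So every $F_j$ continues along
every such path. By compactness there are $M$ and $0<\rho<\rho_0/3$ such
that all the resulting germs are holomorphic and bounded by $M$ on discs of
radius $\rho$.

\emph{Size of the Jacobian.} For two solutions $v,v'$ at the same time,
(\ref{D}) gives
\[
\sum|w_i-w_i'|\le\frac2\delta\sum|v_i-v_i'| .
\]
By Gronwall's inequality, $\sum|v_i-v_i'|$ grows by at most a factor $J^2$.
Hence for $|h|<\rho$ the map
\[
Z_{t,h}:\ s\longmapsto(\zeta_i+w_ih)_{1\le i\le n}
\]
is Lipschitz for the $\ell^1$ norms, with a constant independent of $n$,
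$t$ and $h$. The columns of its Jacobian matrix with respect to
$s_1,\dots,s_n$ have bounded $\ell^1$ norm, so the determinant is at most
$C_1^n$ in modulus. The simplex has volume $1/n!$. Therefore
\[
I_t(h)=\int_{Z_{t,h}}F_{j_1}(z_1)\cdots F_{j_n}(z_n)\,
dz_1\wedge\dots\wedge dz_n ,
\]
with each factor continued along its own path $\zeta_i$, is holomorphic for
$|h|<\rho$ and bounded by $(MC_1)^n/n!$.

\emph{Continuation.} At $t=t_0$ the chain is the straight simplex
$z_i=s_i(\gamma(t_0)+h)$, so
$I_{t_0}(h)=(1*F_{j_1}*\cdots*F_{j_n})(\gamma(t_0)+h)$.

Suppose that $\gamma(t)+h=\gamma(t')+h'=z$, with $|h|$, $|h'|$ and $|t-t'|$
less than $\rho/2$. The linear homotopy between $Z_{t,h}$ and $Z_{t',h'}$
stays within the discs of radius $\rho$ about the points $\zeta_i(t)$. It
keeps the face $s_i=0$, for $i\ge1$, in the hyperplane $z_i=0$, and the
face $s_0=0$ in the hyperplane $\sum z_i=z$. A holomorphic $n$-form is
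closed and vanishes on complex hyperplanes. Stokes' theorem for Lipschitz
chains thus gives $I_t(h)=I_{t'}(h')$.

So the $I_t$ continue $1*F_{j_1}*\cdots*F_{j_n}$ along $\gamma$. One
differentiation, with Cauchy's inequality on smaller discs, proves the
lemma.
\end{proof}

It remains to show that $\mathcal R$ contains transforms not covered by the
earlier results. Take copies $P_1,P_2,\dots$ of the plane. For $n\ge2$,
glue $P_{n-1}$ and $P_n$ crosswise along the slit
\[
W_n=\{1-1/n+i\tau:\ n^{-2}\le\tau\le2n^{-2}\}.
\]
The resulting Riemann surface is open. It therefore carries a holomorphic
function with non-zero differential at each ramification point, by
interpolation on a discrete set \cite[\S26]{Forster}. Let $F$ be its germ
at the origin of $P_1$. As a function of $z$, it is singular at every
ramification point.

A straight line meets only finitely many slits, so $F$ is continuable
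without cut. But each parabola $\im z=c(1-\re z)^2$, with $1<c<2$, passes
through all the slits in turn. Paths of bounded length and bounded total
turning therefore reach singularities at infinitely many different
positions, and can do so while avoiding any given finite set. Hence $F$
belongs to neither class of \cite{KS}. These singularities also accumulate
at finite distance in the flat metric, so the Riemann surface of $F$ does
not have the discrete boundary required in \cite{Nikolaev}.

\end{document}
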